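# A Uniqueness Theorem for Retrodiction on von Neumann Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Petz map is the standard quantum counterpart of Bayes' rule: it reverses a channel relative to a prior. It respects sequential and parallel composition, inverts isomorphisms, and is an involution. Surace, Li, and Buscemi recently proved that these four properties determine it on finite-dimensional full matrix algebras. Karmakar and Parzygnat conjectured that they determine it on von Neumann algebras with faithful normal states.

We prove this conjecture in a stronger form. The rules with the first three properties are exactly the rotated Petz maps, with one real parameter shared by all channels. No linearity, continuity, or measurability of the rule is assumed. The proof rests on a characterisation of the modular group by naturality and compatibility with tensor products.

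We also show that the conjecture is not a formal consequence of its finite-dimensional case: uniqueness fails on a full monoidal subcategory that contains every finite-dimensional system.

## 1 Introduction

Bayes' rule turns a stochastic map and a prior into a stochastic map in the opposite direction. In quantum theory this role is played by the *Petz map* [2, 14]. For a unital completely positive map $T$ between matrix algebras whose states have densities $\rho$ and $\rho'$, it is

$$T^\sharp(y)=\rho^{-1/2}\,T^{\dagger}\big(\rho'^{1/2}\,y\,\rho'^{1/2}\big)\,\rho^{-1/2},$$

where $T^\dagger$ is the adjoint for the trace. Modular theory extends this definition to all von Neumann algebras. These include the type III algebras of quantum field theory, which have no density matrices.

There are other ways to reverse a channel, such as the *rotated* Petz maps and their averages [7, 19]. To compare them, Parzygnat and Buscemi [13] defined a *retrodiction* as a rule that respects composition and tensor products, inverts isomorphisms, and is involutive. They asked whether the Petz map is the only one in finite dimension. Surace, Li, and Buscemi [17] proved uniqueness for full matrix algebras.

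Recently, Karmakar and Parzygnat [8] showed that the Petz map is a retrodiction on the category of von Neumann algebras with faithful normal states, and conjectured that it is the only one [8, §7]. Two difficulties arise in this setting. The axioms say nothing about limits, so they do not permit approximation by matrices. Moreover, a modular group may have no eigenoperators other than scalars. This is the generic situation on type $\mathrm{III}_1$ factors with separable predual [11].

Our main result settles the conjecture and also covers *reversals*, which need not be involutive. Write $\sigma^\varphi$ for the modular group of a state $\varphi$.

**Theorem (Thm. 2).** *Every reversal $R$ on von Neumann algebras with faithful normal states has the form*
$$R(T)=\sigma_t^{\varphi}\circ T^\sharp\circ\sigma_{-t}^{\psi}\qquad\text{for all }T\colon (M,\varphi)\to(N,\psi),$$
*for a unique $t\in\mathbb R$. It is a retrodiction if and only if $t=0$.*

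We adapt the method of Kori and Watanabe [9]. They obtain no-go and uniqueness theorems for coalgebraic products by extracting a natural transformation from an unknown law. They then classify such transformations, without assuming continuity, by swapping equal weights and splitting a weight into many pieces. Here, swapping equal channels extracts a linear natural transformation from an unknown reversal. Splitting one unitary into infinitely many tensor factors then supplies the missing continuity.

**Table 1.** Reversals and retrodictions on four categories.

| Systems | Reversals | Retrodictions |
|---|---|---|
| Commutative algebras | Bayes' rule only (Prop. 2) | Bayes' rule only |
| Full matrix algebras | include discontinuous rotations (Example 4) | Petz only, for rules defined on all priors [17] |
| The subcategory $\mathbf W_0$ of §6 | more than the rotated Petz maps | not unique (Thm. 3) |
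| All von Neumann algebras | rotated Petz maps only (Thm. 2) | Petz only (Thm. 2) |

The paper makes three contributions.

- We characterise the modular group as a family of natural transformations (Thm. 1).
- We classify reversals on von Neumann algebras, which proves the conjecture (Thm. 2).
- We give a no-go theorem for deducing uniqueness from finite-dimensional systems and finite tensor products alone (Thm. 3).

**Structure.** §2 collects facts about von Neumann algebras, and §3 states the axioms. §4 characterises the natural transformations, and §5 applies this to reversals. §6 treats subcategories. Earlier work is discussed in §7, and §8 concludes.

**Notation.** Inner products are antilinear in the first argument. We write $\otimes$ for the spatial tensor product, $e_{jk}$ for matrix units, and $\operatorname{Ad}u$ for $x\mapsto uxu^*$. For a state $\varphi$, we put $\|x\|_2=\varphi(x^*x)^{1/2}$ and write $[x,\varphi]$ for the functional $a\mapsto\varphi(ax)-\varphi(xa)$.

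## 2 Preliminaries

The facts recalled here can be found in [18, Chs. VIII, X, XIV].

**Definition 1 (the category $\mathbf W$).** An object is a pair $(M,\varphi)$ of a von Neumann algebra and a faithful normal state. A morphism $T\colon(M,\varphi)\to(N,\psi)$ is a normal unital completely positive map with $\psi\circ T=\varphi$.

We often omit the state. The category is symmetric monoidal under $\otimes$ with product states. Its isomorphisms are the state-preserving $*$-isomorphisms. The unit map $\iota_M\colon\mathbb C\to M$ and the state $\varphi\colon M\to\mathbb C$ are the only morphisms of their types.

**Example 1 (the fair bit).** Let $I$ be $\mathbb C^2$ with the uniform state. Let $e_0,e_1$ be its minimal projections, and put $z=e_0-e_1$. Let $V_M$ be the real vector space of self-adjoint $h\in M$ with $\varphi(h)=0$. The morphisms $I\to M$ are exactly the maps
$$i_h\colon 1\mapsto1,\quad z\mapsto h,\qquad h\in V_M,\ \|h\|\le1.$$

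**Modular theory.** Let $\Omega$ be the GNS vector of $(M,\varphi)$, let $S$ be the closure of $x\Omega\mapsto x^*\Omega$, and put $\Delta=S^*S$. The *modular group* consists of the automorphisms $\sigma_t$ of $(M,\varphi)$ given by $\sigma_t(x)\Omega=\Delta^{it}x\Omega$. Isomorphisms in $\mathbf W$ intertwine modular operators and modular groups, and $\sigma_t^{\varphi\otimes\psi}=\sigma_t^\varphi\otimes\sigma_t^\psi$.

If $x\Omega$ is in the domain of $\Delta$, then $\varphi(xa)=\langle a^*\Omega,\Delta x\Omega\rangle$. Hence
$$\|[x,\varphi]\|\le\|(1-\Delta)x\Omega\|. \tag{1}$$

**Infinite tensor products.** The tensor product $(P,\omega)=\bigotimes_{i\ge1}(P_i,\omega_i)$ of a sequence of objects is an object. The union of its finite subproducts is dense for $\|\cdot\|_2$. The next lemma is standard, and App. A.1 gives a proof.

**Lemma 1.** *Let $u_i\in P_i$ be unitaries with $\sum_i\|[u_i,\omega_i]\|<\infty$. Then $P$ has a $*$-automorphism $\gamma$ that restricts to $\operatorname{Ad}u_i$ on each $P_i$.*

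**Crossed products.** Let $(P,\omega)$ be an object and $\gamma$ a $*$-automorphism of $P$, not necessarily preserving $\omega$. The crossed product $P\rtimes_\gamma\mathbb Z$ is generated by $P$ and a unitary $U$ implementing $\gamma$. We use two facts.

- **(C1)** The *dual action* $\beta$ of the unit circle satisfies $\beta_c(U)=cU$, and its fixed-point algebra is $P$. Averaging over $\beta$ gives a faithful normal conditional expectation $E$ onto $P$. We equip the crossed product with the state $\omega\circ E$, so each $\beta_c$ is an isomorphism in $\mathbf W$.
- **(C2)** Suppose $P=A\otimes B$ as objects and $\gamma=\operatorname{Ad}u\otimes\gamma'$. Let $U'$ be the implementing unitary of $B\rtimes_{\gamma'}\mathbb Z$. There is a $*$-isomorphism
$$A\otimes(B\rtimes_{\gamma'}\mathbb Z)\to P\rtimes_\gamma\mathbb Z$$
that is the identity on $P$ and sends $u\otimes U'$ to $U$. It intertwines the dual actions, hence the expectations, and so it is an isomorphism in $\mathbf W$.

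## 3 Reversals and Retrodictions

We recall the axioms of [8, 13]. They are unchanged on passing to the opposite category, so the choice between the Heisenberg and Schrödinger pictures is immaterial.

**Definition 2 (reversal, retrodiction).** A *reversal* on $\mathbf W$, or on a full monoidal subcategory, assigns to each morphism $T\colon M\to N$ a morphism $R(T)\colon N\to M$ such that:

1. $R(T'\circ T)=R(T)\circ R(T')$;
2. $R(T\otimes T')=R(T)\otimes R(T')$;
3. $R(\alpha)=\alpha^{-1}$ for every isomorphism $\alpha$.

It is a *retrodiction* if, in addition, $R(R(T))=T$ for all $T$.

**Example 2 (Petz map).** The formula $\langle a,b\rangle_\varphi=\langle\Delta^{1/4}a\Omega,\Delta^{1/4}b\Omega\rangle$ defines an inner product on $M$. For each $T\colon(M,\varphi)\to(N,\psi)$ there is a unique morphism $T^\sharp\colon N\to M$ with
$$\langle T^\sharp y,x\rangle_\varphi=\langle y,Tx\rangle_\psi$$
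for all $x\in M$ and $y\in N$ [2, 14]. The assignment $T\mapsto T^\sharp$ is a retrodiction on $\mathbf W$ [8].

**Example 3 (rotations).** Suppose that each object $M$ of a full monoidal subcategory has an automorphism $\lambda_M$. Suppose also that isomorphisms intertwine these automorphisms and that $\lambda_{M\otimes N}=\lambda_M\otimes\lambda_N$. By Example 2,
$$R_\lambda(T)=\lambda_M\circ T^\sharp\circ\lambda_N^{-1}$$
is a reversal, and
$$R_\lambda(R_\lambda(T))=\lambda_N^2\circ T\circ\lambda_M^{-2}. \tag{2}$$
If $\lambda_I=\mathrm{id}$, then $R_\lambda(i_h^\sharp)=i_{\lambda_M(h)}$, so $R_\lambda$ determines $\lambda$. Taking $\lambda=\sigma_t$ gives the *rotated Petz map* $R_t$.

## 4 Natural Transformations for Reversals

In §5 we extract from each reversal a natural transformation of the following kind. Naturality is required only for isomorphisms. The components are not assumed to be bounded, positive, multiplicative, or surjective.

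**Definition 3 (natural family).** A *natural family* $\lambda$ assigns to each object $M$ of $\mathbf W$ an injective linear map $\lambda_M\colon M\to M$ that preserves $1$ and $*$, such that:

- **(N)** $\alpha\circ\lambda_M=\lambda_N\circ\alpha$ for every isomorphism $\alpha\colon M\to N$;
- **(T)** $\lambda_{M\otimes N}(x\otimes y)=\lambda_M(x)\otimes\lambda_N(y)$ for all $x\in M$ and $y\in N$.

**Theorem 1 (characterisation of the modular group).** *The map $t\mapsto\sigma_t$ is a bijection from $\mathbb R$ onto the natural families.*

Injectivity cannot be omitted, since $x\mapsto\varphi(x)1$ satisfies the other conditions.

For the rest of this section we fix a natural family $\lambda$, and we drop subscripts where the object is clear.

**Lemma 2.** $\lambda_I=\mathrm{id}$.

*Proof.* By (N) for the flip of $I$, we have $\lambda(z)=cz$ for a scalar $c$, and $c\ne0$ by injectivity. Some permutation of the four points of $I\otimes I$ sends $z\otimes1$ to $z\otimes z$. Thus (N) and (T) give $c=c^2$. ∎

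### 4.1 For Almost Invariant Operators

The following lemma is the main step. We build a unitary $U$ that behaves like an infinite product $u_1\otimes u_2\otimes\cdots$, even when no such product exists in the infinite tensor product. Naturality forces $U^*\lambda(U)$ to lie in the infinite tensor product, where its distant factors must be nearly scalar.

**Lemma 3.** *Let $(M_i,\varphi_i)$ be objects and $x_i\in M_i$. If $\sup_i\|x_i\|<\infty$ and $\|[x_i,\varphi_i]\|\to0$, then $\|\lambda(x_i)-x_i\|_2\to0$.*

*Proof.* We have $\|[x^*,\varphi]\|=\|[x,\varphi]\|\le2\|x\|$ and
$$\|[xy,\varphi]\|\le\|x\|\,\|[y,\varphi]\|+\|y\|\,\|[x,\varphi]\|.$$
So the sequences satisfying the hypothesis form a unital $C^*$-algebra. Such an algebra is spanned by its unitaries, and we may assume that each $x_i$ is unitary. It suffices to prove the conclusion along some subsequence of any given subsequence. We may therefore also assume $\sum_i\|[x_i,\varphi_i]\|<\infty$.

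Put
$$(P_i,\omega_i)=(M_i,\varphi_i)\otimes I,\qquad u_i=x_i\otimes e_0+1\otimes e_1,\qquad d_i=u_i^*\lambda(u_i).$$
By (T) and Lem. 2,
$$d_i=x_i^*\lambda(x_i)\otimes e_0+1\otimes e_1. \tag{3}$$
Since $\|[u_i,\omega_i]\|\le\|[x_i,\varphi_i]\|$, Lem. 1 gives an automorphism $\gamma$ of $P=\bigotimes_iP_i$. Let $U$ be the implementing unitary of $P\rtimes_\gamma\mathbb Z$, and put
$$w=U^*\lambda(U).$$
Injectivity gives $w\neq0$. By (N), we have $\beta_c(\lambda(U))=c\,\lambda(U)$. Hence $w$ is fixed by the dual action, and $w\in P$ by (C1).

Fix $i$, and let $P^{(i)}=\bigotimes_{j\ne i}P_j$. Then $\gamma=\operatorname{Ad}u_i\otimes\gamma^{(i)}$, where $\gamma^{(i)}$ is given by Lem. 1 on $P^{(i)}$. Let $U_i$ be the implementing unitary of $P^{(i)}\rtimes_{\gamma^{(i)}}\mathbb Z$. As above, $w_i=U_i^*\lambda(U_i)$ belongs to $P^{(i)}$. The isomorphism in (C2) identifies $U$ with $u_i\otimes U_i$, so (N) and (T) give
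$$w=d_i\otimes w_i\quad\text{in }P=P_i\otimes P^{(i)}. \tag{4}$$

Let $E_i=\omega_i(\cdot)1\otimes\mathrm{id}$ be the expectation that averages out the $i$-th factor. It is a contraction for $\|\cdot\|_2$, and it fixes any given finite subproduct once $i$ is large. Hence $\|w-E_iw\|_2\to0$. Writing $c_i=\omega_i(d_i)$ and using (4), we obtain
$$\varepsilon_i:=\frac{\|d_i-c_i1\|_2}{\|d_i\|_2}=\frac{\|w-E_iw\|_2}{\|w\|_2}\longrightarrow0.$$

The $e_1$-component of (3) shows that $|1-c_i|\le\sqrt2\,\|d_i-c_i1\|_2$. Therefore
$$\|d_i-1\|_2\le3\varepsilon_i\|d_i\|_2\le3\varepsilon_i\big(1+\|d_i-1\|_2\big),$$
and so $\|d_i-1\|_2\to0$. Finally, (3) gives $\|\lambda(x_i)-x_i\|_2=\sqrt2\,\|d_i-1\|_2$. ∎

Lem. 3 provides enough continuity to exchange $\lambda$ with integrals. For $g\in L^1(\mathbb R)$, let $\sigma_g(x)=\int g(t)\sigma_t(x)\,dt$, taken as a $\sigma$-weak integral.

**Corollary 1.** *For every object $M$, every $x\in M$, and every $g\in L^1(\mathbb R)$, we have $\lambda(\sigma_g(x))=\sigma_g(\lambda(x))$.*

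The proof, by Riemann sums, is in App. A.2.

### 4.2 For Eigenoperators

We say that $x$ has *frequency* $s\in\mathbb R$ if $\sigma_r(x)=e^{isr}x$ for all $r\in\mathbb R$.

**Lemma 4.** *There is $t\in\mathbb R$ such that $\lambda(x)=e^{ist}x$ for every $s$ and every operator $x$ of frequency $s$ in any object.*

*Proof.* Let $B_s$ be the algebra of $2\times2$ matrices with density proportional to $\operatorname{diag}(1,e^s)$. Its element $v_s=e_{12}$ has frequency $-s$. By (N) for conjugations by diagonal unitaries, $\lambda(v_s)$ is a multiple of $v_s$. This multiple is non-zero, so we can write $\lambda(v_s)=\chi(s)^{-1}v_s$.

If $x\in M$ has frequency $s$, then $x\otimes v_s$ has frequency $0$. By (1), it commutes with the state of $M\otimes B_s$. Lem. 3, applied to a constant sequence, shows that $\lambda$ fixes it. By (T), we get $\lambda(x)=\chi(s)x$.

Every frequency occurs, since $v_s^*$ has frequency $s$. Tensor products add frequencies and adjoints negate them. Hence
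$$\chi(s+s')=\chi(s)\chi(s'),\qquad\chi(-s)=\overline{\chi(s)},$$
so $\chi$ is a homomorphism from $\mathbb R$ to the unit circle.

Let $s_i\to0$. By (1), the sequence $v_{s_i}^*$ satisfies the hypothesis of Lem. 3, and $\|v_{s_i}^*\|_2^2\to1/2$. Thus $\chi(s_i)\to1$. So $\chi$ is continuous, and $\chi(s)=e^{ist}$ for some $t$. ∎

### 4.3 For Arbitrary Operators

An operator with continuous modular spectrum has no single frequency to cancel. We split it into narrow frequency bands and cancel each band against a transition of a finite clock. The resulting operator must remain bounded as the bands shrink.

**Lemma 5.** *Let $(M,\varphi)$ be an object, $H=\log\Delta$, and $L>0$. For each $n\ge1$ there are a matrix algebra $C_n$ with a faithful state $\tau_n$, and a map*
$$\Gamma_n\colon M\to M\otimes C_n,\qquad\Gamma_n(y)=\sum_{j,k}\sigma_{g_{njk}}(y)\otimes e_{jk},$$
*with $g_{njk}\in L^1(\mathbb R)$, such that for an absolute constant $\kappa$ and all $y\in M$:*

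1. $\|\Gamma_n(y)\|\le\kappa\|y\|$;
2. $\|[\Gamma_n(y),\varphi\otimes\tau_n]\|\le\kappa\,(e^{L/n}-1)\|y\|$;
3. $\|\Gamma_n(y)\|_2^2\ge\frac12e^{-4L}\,\|1_{[-L,L]}(H)\,y\Omega\|^2$.

*Proof.* Fix a smooth function $f$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Write $f(s)=\int g(t)e^{ist}dt$ with $g$ a Schwartz function, and put
$$\kappa=2\pi\sup_t\sum_{l\in\mathbb Z}|g(t+2\pi l)|<\infty.$$
Let $\delta=L/n$. For $m\in\mathbb Z$, define
$$y_m=\int g(t)e^{-imt}\sigma_{t/\delta}(y)\,dt,\qquad\text{so that}\quad y_m\Omega=f(H/\delta-m)\,y\Omega.$$
Let $C_n$ be the algebra of matrices indexed by $\{-2n,\dots,2n\}$. Let $\tau_n$ have diagonal density $(p_j)$, with $p_j$ proportional to $e^{-j\delta}$. Put
$$\Gamma_n(y)=\sum_{j,k}y_{j-k}\otimes e_{jk}.$$
After a change of variable in the integrals, this has the stated form.

1) Let $\xi=(\xi_k)$ and $\eta=(\eta_k)$ be tuples of vectors in the GNS space of $M$. Put $\xi(t)=\sum_ke^{ikt}\xi_k$, and define $\eta(t)$ likewise. Then
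$$\langle\eta,\Gamma_n(y)\xi\rangle=\int g(t)\,\big\langle\eta(t),\sigma_{t/\delta}(y)\xi(t)\big\rangle\,dt.$$
By periodicity, the Cauchy–Schwarz inequality, and Parseval's identity, its modulus is at most
$$\frac{\kappa\|y\|}{2\pi}\int_0^{2\pi}\|\eta(t)\|\,\|\xi(t)\|\,dt\le\kappa\|y\|\,\|\eta\|\,\|\xi\|.$$

2) The vector $y_{j-k}\Omega$ lies in the spectral subspace of $H$ for $[(j-k-1)\delta,(j-k+1)\delta]$. The operator $e_{jk}$ has frequency $-(j-k)\delta$. So the GNS vector of $\Gamma_n(y)$ lies in the spectral subspace of $\log\Delta_{\varphi\otimes\tau_n}$ for $[-\delta,\delta]$. Now apply inequality (1) and statement 1.

3) We have
$$\|\Gamma_n(y)\|_2^2=\sum_kp_k\sum_j\|y_{j-k}\Omega\|^2\ge\Big(\sum_{|k|\le n}p_k\Big)\sum_{|m|\le n}\|y_m\Omega\|^2.$$
Each $p_k$ is at least $e^{-4L}/(4n+1)$, so the first factor is at least $\frac12e^{-4L}$. For $|s|\le L$ we have $\sum_{|m|\le n}|f(s/\delta-m)|^2\ge1$, so the second factor is at least $\|1_{[-L,L]}(H)y\Omega\|^2$. ∎

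*Proof of Thm. 1.* Each $\sigma_t$ is a natural family, and the objects $B_s$ distinguish different values of $t$.

Conversely, let $t$ be given by Lem. 4. Replacing $\lambda$ by the natural family $\sigma_{-t}\circ\lambda$, we may assume that $\lambda$ fixes every operator that has a frequency. We show that $\lambda=\mathrm{id}$.

Take $x\in M$ and $L>0$. The family $\lambda$ fixes the matrix units of $C_n$. Hence (T) and Cor. 1 give $\lambda(\Gamma_n(x))=\Gamma_n(\lambda(x))$. By Lem. 5.3,
$$\tfrac12e^{-4L}\,\big\|1_{[-L,L]}(H)(\lambda(x)-x)\Omega\big\|^2\le\|\Gamma_n(\lambda(x)-x)\|_2^2=\|\lambda(\Gamma_n(x))-\Gamma_n(x)\|_2^2.$$
By Lem. 5.1 and 5.2, the sequence $\Gamma_n(x)$ satisfies the hypothesis of Lem. 3. The right-hand side therefore tends to $0$, while the left-hand side does not depend on $n$. Since $L$ is arbitrary, $(\lambda(x)-x)\Omega=0$. Faithfulness of $\varphi$ gives $\lambda(x)=x$. ∎

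## 5 Reversals on von Neumann Algebras

Fix a reversal $R$ on $\mathbf W$, and compare it with the Petz map by setting
$$\Phi(T)=R(T^\sharp).$$
Then $\Phi$ is a covariant functor that fixes objects and isomorphisms and preserves tensor products. In particular, it fixes the associativity and unit isomorphisms, which we suppress. It also fixes every unit map and every state, since these are the only morphisms of their types.

**Lemma 6.** *For $T_0,T_1\colon M\to N$ and $0<p<1$,*
$$\Phi\big(pT_0+(1-p)T_1\big)=p\,\Phi(T_0)+(1-p)\,\Phi(T_1).$$

*Proof.* Let $D$ be $\mathbb C^2$ with the state $\pi=(p,1-p)$. Define $G\colon M\otimes D\to N\otimes D$ by $G(x\otimes e_j)=T_j(x)\otimes e_j$.

Applying $\Phi$ to $G\circ(\iota_M\otimes\mathrm{id}_D)=\iota_N\otimes\mathrm{id}_D$ gives $\Phi(G)(1\otimes e_j)=1\otimes e_j$. For $0\le x\le1$, positivity then gives $0\le\Phi(G)(x\otimes e_j)\le1\otimes e_j$. So there are unital linear maps $F_j$ with
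$$\Phi(G)(x\otimes e_j)=F_j(x)\otimes e_j.$$

Fix $j$. Let $\alpha_M$ be the automorphism of $M\otimes M\otimes D$ that swaps the two copies of $M$ on the summand $e_j$ and is the identity on the other summand. Define $\alpha_N$ likewise. On the summand $e_j$, the map $T_j\otimes G$ acts as $T_j\otimes T_j$. Hence
$$\alpha_N\circ(T_j\otimes G)=(T_j\otimes G)\circ\alpha_M.$$
Apply $\Phi$ and evaluate at $x\otimes1\otimes e_j$. The result is
$$1\otimes\Phi(T_j)(x)\otimes e_j=1\otimes F_j(x)\otimes e_j,$$
so $F_j=\Phi(T_j)$. The lemma follows by applying $\Phi$ to
$$pT_0+(1-p)T_1=(\mathrm{id}_N\otimes\pi)\circ G\circ(\mathrm{id}_M\otimes\iota_D).\qquad∎$$

**Proposition 1.** *There is a natural family $\lambda$, with bounded components, such that*
$$\Phi(T)\circ\lambda_M=\lambda_N\circ T\qquad\text{for all }T\colon M\to N. \tag{5}$$

*Proof.* For $h$ in the unit ball of $V_M$, define $\lambda_M(h)$ by $\Phi(i_h)=i_{\lambda_M(h)}$. This is a map of the ball to itself, and it is affine by Lem. 6. It fixes $0$, because $i_0$ factors through $\mathbb C$. It therefore extends to a real-linear contraction of $V_M$.

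Extend it complex-linearly to $M=\mathbb C1\oplus V_M\oplus iV_M$, with $\lambda_M(1)=1$. The extension is bounded and preserves $*$. Since $i_z=\mathrm{id}_I$, we have $\lambda_I=\mathrm{id}$.

Applying $\Phi$ to $T\circ i_h=i_{T(h)}$ gives (5). Condition (N) follows because $\Phi$ fixes isomorphisms.

For injectivity, it suffices to consider $h$ in the unit ball of $V_M$ with $\lambda_M(h)=0$. Equation (5) for $T=i_h^\sharp\colon M\to I$ gives $i_h^\sharp(h)=0$. Hence $\langle h,h\rangle_\varphi=\langle i_h^\sharp(h),z\rangle=0$, and so $h=0$.

It remains to prove (T). Since $\Phi$ fixes $\mathrm{id}_I\otimes\iota_I$, equation (5) shows that $\lambda_{I\otimes I}$ fixes $z\otimes1$. The elements $1\otimes z$ and $z\otimes z$ are images of $z\otimes1$ under automorphisms, so $\lambda_{I\otimes I}=\mathrm{id}$ by (N). Now (5) gives
$$\lambda_{M\otimes N}\circ(i_h\otimes i_k)=\Phi(i_h\otimes i_k)=i_{\lambda_M(h)}\otimes i_{\lambda_N(k)}.$$
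This is (T) for $x\in\{1,h\}$ and $y\in\{1,k\}$. The general case follows by bilinearity. ∎

**Theorem 2 (classification and uniqueness).** *The map $t\mapsto R_t$ is a bijection from $\mathbb R$ onto the reversals on $\mathbf W$. The Petz map $R_0$ is the only retrodiction on $\mathbf W$.*

*Proof.* By Example 3, the $R_t$ are pairwise distinct reversals.

Let $R$ be any reversal. By Prop. 1 and Thm. 1, there is $t$ such that (5) holds with $\lambda=\sigma_t$. For $T\colon(M,\varphi)\to(N,\psi)$, we obtain
$$R(T)=\Phi(T^\sharp)=\sigma_t^\varphi\circ T^\sharp\circ\sigma_{-t}^\psi=R_t(T).$$

If $R_t$ is involutive, then (2) for $T=i_h$ shows that $\sigma_{2t}$ is the identity on every object. Hence $t=0$. Conversely, $R_0$ is involutive by Example 2. ∎

**Remark 1 (size of the category).** The proof uses only finite-dimensional objects, countable tensor products, and crossed products by $\mathbb Z$. Thms. 1 and 2 therefore hold on every full subcategory that contains the finite-dimensional objects and is closed under these constructions. This includes the algebras with separable predual, and the injective algebras with separable predual.

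## 6 Reversals on Subcategories

A reversal on a subcategory need not extend to $\mathbf W$, so smaller categories require separate treatment. We begin with classical probability. There $T^\sharp$ is the $L^2$-adjoint of $T$, which is Bayesian inversion on standard Borel spaces [8].

**Proposition 2.** *Consider a full monoidal subcategory of commutative objects that contains the finite-dimensional commutative objects. Its only reversal is $T\mapsto T^\sharp$.*

*Proof.* The proofs of Lem. 6 and Prop. 1 stay within this subcategory, and they yield bounded maps $\lambda_M$ satisfying (N), (T), and (5).

For a projection $e\in M$, consider the automorphism of $M\otimes I$ that flips $I$ over $e$ and is the identity over $1-e$. It sends $1\otimes z$ to $(1-2e)\otimes z$. By (N) and (T), we get $\lambda_M(e)=e$. Projections span a norm-dense subspace, so $\lambda_M=\mathrm{id}$. By (5), $\Phi$ is the identity functor. ∎

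In finite dimension, the classification in Thm. 2 fails.

**Example 4 (discontinuous rotations).** Let $\chi$ be any homomorphism from $\mathbb R$ to the unit circle. For a finite-dimensional object, let $\rho$ be its density with respect to the trace that equals $1$ on minimal projections. Put $\lambda_M=\operatorname{Ad}\chi(\log\rho)$. Example 3 gives a reversal $R_\lambda$ on finite-dimensional objects. By Thm. 2, it extends to $\mathbf W$ if and only if $\chi$ is continuous.

Even with involutivity, agreement with the Petz map in finite dimension does not propagate to every larger category. Call an object *almost periodic* if its GNS space is separable and spanned by eigenvectors of $\Delta$. These objects are closed under finite tensor products. They include all finite-dimensional objects, $B(\ell^2)$ with any faithful normal state, and all tracial objects with separable predual.

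**Theorem 3 (no-go theorem for reduction to finite dimension).** *There is a full monoidal subcategory $\mathbf W_0$ containing all almost periodic objects, and a retrodiction on $\mathbf W_0$ that agrees with the Petz map between almost periodic objects but is not the Petz map.*

*Proof.* Choose a Cantor set $K\subset\mathbb R$ that is linearly independent over $\mathbb Q$ [16, Ch. 5], and an atomless Borel probability measure $\mu$ on $K$. Let $P=L^\infty(K,\mu)\otimes M_2(\mathbb C)$, with the state
$$x\mapsto\int\operatorname{tr}\big(\rho_s\,x(s)\big)\,d\mu(s),\qquad\rho_s=\frac{\operatorname{diag}(1,e^s)}{1+e^s}.$$
Let $\mathbf W_0$ consist of the objects isomorphic to $A\otimes P^{\otimes k}$, where $A$ is almost periodic and $k\ge0$. On $A\otimes P^{\otimes k}$, define
$$\lambda=\mathrm{id}_A\otimes\theta^{\otimes k},\qquad\theta=\operatorname{Ad}\big(1\otimes\operatorname{diag}(1,-1)\big).$$
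We claim that every isomorphism $A\otimes P^{\otimes k}\to A'\otimes P^{\otimes k'}$ intertwines these automorphisms.

Let $C$ be the countable set of eigenvalues of $\log\Delta_A$ and $\log\Delta_{A'}$. The countable set $\operatorname{span}_{\mathbb Q}C\cap\operatorname{span}_{\mathbb Q}K$ lies in the span of some countable $F\subset K$. Then $K\setminus F$ is linearly independent modulo $\operatorname{span}_{\mathbb Q}C$. So there is a $\mathbb Q$-linear map $\ell\colon\mathbb R\to\mathbb Q$ that vanishes on $C$ and equals $1$ on $K\setminus F$.

By regularity, choose a $\sigma$-compact set $K'\subset K\setminus F$ with $\mu(K')=1$. Let
$$O=\{c\pm s_1\pm\dots\pm s_m\mid c\in C,\ s_j\in K',\ m\text{ odd}\}.$$
This set is $\sigma$-compact, hence Borel. It contains no sum of the same form with $m$ even, because $\ell$ takes an integer value of the same parity as $m$ on such a sum.

Decompose the GNS space of $A\otimes P^{\otimes k}$ according to an eigenvalue $c$ of $\log\Delta_A$ and a choice of $k$ matrix units. On each summand, $\log\Delta$ is multiplication by $c+\sum_j\epsilon_js_j$. Here $\epsilon_j=0$ for a diagonal matrix unit and $\epsilon_j=\pm1$ otherwise. On the same summand, $\lambda$ acts by $(-1)^{\sum_j|\epsilon_j|}$. Thus
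$$\lambda(x)\Omega=\big(1-2\cdot1_O(\log\Delta)\big)\,x\Omega.$$
The same formula holds on $A'\otimes P^{\otimes k'}$. Isomorphisms intertwine modular operators, so the claim follows.

By the claim, $\lambda$ transports unambiguously to every object of $\mathbf W_0$, and it satisfies the hypotheses of Example 3. Since $\lambda^2=\mathrm{id}$, equation (2) shows that $R_\lambda$ is a retrodiction. On almost periodic objects $\lambda=\mathrm{id}$. For $h=1\otimes(e_{12}+e_{21})\in P$, however, $R_\lambda(i_h^\sharp)=i_{-h}$, whereas the Petz map gives $i_h$. ∎

## 7 Related Work

Functoriality of recovery maps was put forward by Li and Winter [10] and studied for rotated Petz maps by Wilde [19]. The retrodiction axioms and the uniqueness question are due to Parzygnat and Buscemi [13, Question 7.1]. They checked that, among the rotated maps, only the Petz map is involutive. The classical question is also posed in [12]. The formulation for von Neumann algebras, and the verification of the axioms there, come from Karmakar and Parzygnat [8].

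The closest result is that of Surace, Li, and Buscemi [17], and we claim no novelty for uniqueness on matrix algebras. Their theorem concerns involutive rules on finite-dimensional full matrix algebras. Thm. 2 concerns rules on von Neumann algebras of all types and does not require involutivity. The two theorems have different domains, and our proof does not use theirs.

The plan of our proof comes from Kori and Watanabe [9], whose characterisations extend some of those of Dahlqvist and Neves [5]. Lem. 6 is an analogue of their observation that naturality under a swap gives equal values to equal weights. They obtain rigidity without continuity by splitting a weight into arbitrarily many summands. Lem. 3 obtains it by splitting a unitary into tensor factors.

Several of our tools are classical. Sequences that asymptotically commute with a state are central to the work of Connes and Haagerup [4, 6]. Determining a dynamics from its behaviour under tensor products recalls complete passivity [15]. The clock in Lem. 5 adapts the use of reference frames to make operators invariant [1, 3]. The sign in Thm. 3 is modelled on the generalised characters of measure algebras that arise from independent sets [16, Ch. 5]. We are not aware of an earlier form of Lem. 3 or Thm. 1.

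## 8 Conclusion

Composition, tensor products, and inversion of isomorphisms determine the reversal of channels between von Neumann algebras up to one real parameter. Involutivity sets that parameter to zero, as Karmakar and Parzygnat conjectured. The reason is that the modular automorphisms are the only natural families.

Two questions remain. One is whether uniqueness holds for rules defined only on factors, where the controlled swap of Lem. 6 is not available in general. The other is to classify the families of Def. 3 when injectivity is dropped.

## A Omitted Proofs in Sections 2 and 4

### A.1 Proof of Lem. 1

Put $\gamma_n=\operatorname{Ad}(u_1\otimes\dots\otimes u_n\otimes1)$. The functionals
$$\nu=\nu_0\otimes\omega_{k+1}\otimes\omega_{k+2}\otimes\cdots,\qquad k\ge1,\quad\nu_0\in(P_1\otimes\dots\otimes P_k)_*,$$
are norm-dense in the predual $P_*$. We have $\|\omega_i\circ\operatorname{Ad}u_i^{\pm1}-\omega_i\|=\|[u_i,\omega_i]\|$. Hence, for such $\nu$ and for $n\ge k$,
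$$\|\nu\circ\gamma_{n+1}^{\pm1}-\nu\circ\gamma_n^{\pm1}\|\le\|\nu_0\|\,\|[u_{n+1},\omega_{n+1}]\|.$$

By summability and density, the isometries $\nu\mapsto\nu\circ\gamma_n$ and $\nu\mapsto\nu\circ\gamma_n^{-1}$ converge pointwise on $P_*$ to mutually inverse isometries. Their adjoints are normal, and they are the pointwise $\sigma$-weak limits of $\gamma_n$ and $\gamma_n^{-1}$. So they are mutually inverse unital completely positive maps, and therefore $*$-automorphisms. The limit of $\gamma_n$ restricts to $\operatorname{Ad}u_i$ on $P_i$. ∎

### A.2 Proof of Cor. 1

For $y\in M$, put
$$A_n(y)=\sum_{-n^2\le k<n^2}\Big(\int_{k/n}^{(k+1)/n}g(t)\,dt\Big)\,\sigma_{k/n}(y).$$
Then $\|A_n(y)\|\le\|g\|_1\|y\|$. Strong continuity of $\Delta^{it}$ and dominated convergence give $\|A_n(y)-\sigma_g(y)\|_2\to0$.

Let $r_n=A_n(x)-\sigma_g(x)$. This sequence is bounded, and $\|r_n\|_2\to0$. The same argument with $\bar g$ and $x^*$ gives $\|r_n^*\|_2\to0$. By the Cauchy–Schwarz inequality,
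$$\|[r_n,\varphi]\|\le\|r_n\|_2+\|r_n^*\|_2\to0.$$
Lem. 3 now gives $\|\lambda(r_n)\|_2\to0$. In other words, $\lambda(A_n(x))\to\lambda(\sigma_g(x))$ in $\|\cdot\|_2$.

By (N) and linearity, $\lambda(A_n(x))=A_n(\lambda(x))$, which converges to $\sigma_g(\lambda(x))$ in $\|\cdot\|_2$. The two limits coincide. ∎
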